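\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\hd}{hd}

\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exam}[equation]{Example}
\newtheorem{ques}[equation]{Question}

\title{Biautomaticity for generalisations of the\\ Tits representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study groups acting with finitely many orbits on the chambers of an infinite simplicial hyperplane arrangement with a root system. Examples are Coxeter groups, Krammer's groups $K_n$, and the vertex groups of all Weyl groupoids with finitely many objects. We prove that these groups are biautomatic. The main step is the existence of a finite Garside shadow. We also extend to them the parallel wall theorem of Brink and Howlett and Moussong's criterion for hyperbolicity. The proofs use neither reflections nor a bilinear form.

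Math classification 2020: primary 20F65, secondary 20F55, 20F10, 52C35.
\end{abstract}

\section{Introduction}

A {\em generalised simplicial hyperplane arrangement\/} (gsa), or {\em Tits arrangement}, is an open convex cone $T$ in a finite dimensional real vector space $V$, cut into simplicial cones by linear hyperplanes called {\em walls\/} \cite{kra}, \cite{cmw1}. More precisely, every wall meets $T$, the set of walls is locally finite in $T$, every chamber%
\footnote{Chambers are the closures in $V$ of the components of the complement of the walls in $T$.}
is spanned by a basis of $V$, and every facet of a chamber is a facet of a second chamber. Joining chambers with a common facet gives the {\em chamber graph}.

A {\em root system\/} for a gsa is a set $\Phi\subset V^*$ consisting of two opposite equations for each wall, subject to one condition. The roots which are nonnegative on a chamber and vanish on one of its facets form a basis of $V^*$, the {\em simple roots\/} of that chamber. The condition is:
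\begin{equation}\label{gap}
\parbox{.82\textwidth}{If a root is written in terms of the simple roots of a chamber, then every nonzero coefficient has absolute value at least $1$.}
\end{equation}
It holds in particular if all coefficients are integers. Let $G\subset\GL(V)$ be the group preserving $T$ and $\Phi$. We call $\Phi$ {\em cocompact\/} if $G$ has finitely many orbits on chambers. There are three main sources of cocompact root systems.
\begin{itemize}
\item[$\circ$] Every Coxeter group of finite rank has one, in its Tits representation. For (\ref{gap}) see \cite{bri}.
\item[$\circ$] Krammer \cite{kra} constructed groups $K_n$, generated by involutions $t(a,b)$ with $0\leq a<b\leq n$, whose Cayley graphs are chamber graphs of gsa's. His standard realisation is defined over $\zz$ and $K_n$ acts on it linearly.
\item[$\circ$] Weyl groupoids \cite{hy} replace Weyl groups in the theories of Nichols algebras and Lie superalgebras. The real roots of a connected Weyl groupoid admitting a root system are an integral root system for a gsa \cite{cmw2}. The {\em vertex group}, that is, the automorphism group of an object, acts freely on the chambers with one orbit for each object. So the root system is cocompact if there are finitely many objects.
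\end{itemize}

The paper \cite{kra} proposes $K_n$ as an analogue of an infinite Coxeter group and proves Tits's theorem for it. One would like to know whether the deeper theory of Coxeter groups also survives. Four of its central results are the following. Moussong \cite{mou} determined the hyperbolic Coxeter groups. Brink and Howlett \cite{bh} proved the parallel wall theorem, which implies that the reduced words form a regular language. Dehornoy, Dyer and Hohlweg \cite{ddh}, \cite{dh} found a finite Garside shadow. Osajda and Przytycki \cite{op} proved that Coxeter groups are biautomatic.

We prove all four for every cocompact root system. Our main result (theorem~\ref{main}) is that every finite index subgroup of $G$ is biautomatic, and that the chamber graph has regular geodesics and rational growth. This applies to $K_n$ and to the vertex groups of all Weyl groupoids with finitely many objects. In particular, it solves their conjugacy problem. It rests on the existence of a finite Garside shadow (theorem~\ref{shadow}). Moussong's criterion is theorem~\ref{moussong} and the parallel wall theorem is theorem~\ref{parallel}.

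The closest earlier work beyond Coxeter groups is by Kristof-Tessier \cite{kt} and by Kristof-Tessier and Przytycki \cite{ktp}. They obtain parallel wall and biautomaticity theorems under a hypothesis called bipodality, which holds in Coxeter groups \cite{dh} and in their blowups \cite{ktp}. The usual tools are missing in our setting. No invariant bilinear form is given, and a wall need not be the mirror of any symmetry. Finite residues need not be of Coxeter type, so Moussong's metric is undefined. Bipodality is false (example~\ref{example}).

We use two convexity estimates instead. One says that the walls which are close to two distant chambers have a common vertex (lemma~\ref{vertex}). The other controls the half-spaces which meet many parallel walls of a residue (proposition~\ref{far}). They are applied to a process in which one chamber pursues another.

Section~\ref{basic} collects basic properties of root systems. Section~\ref{cones} proves the first estimate and identifies its exceptions, which are the affine arrangements. Section~\ref{chains} proves the second. In section~\ref{shadows} we construct the Garside shadow and prove the main result. Section~\ref{hyp} treats hyperbolicity and parallel walls.

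\section{Root systems}\label{basic}

From now on every gsa comes with a cocompact root system. Constants depend only on the root system and on the parameters mentioned. The facts about galleries and residues in the next two paragraphs are standard; see \cite{cmw1}.

The facets are coloured by a set $S$ of $\dim V$ {\em colours}; $\#S$ is the {\em rank}. A chamber $C$ has simple roots $\alpha_s^C$ and neighbours $Cs$ ($s\in S$). The dual basis $(u_s^C)$ consists of the {\em vertices\/} of $C$, and we put $\rho_C=\sum_su_s^C$. We often use the name of a root for its wall. Let $N(C,D)$ be the set of roots positive on (the interior of) $C$ and negative on $D$. The distance in the chamber graph is $d(C,D)=\#N(C,D)$. We write $E\leq_CD$, and say that $E$ is {\em between\/} $C$ and $D$, if $N(C,E)\subset N(C,D)$. A wall {\em bounds\/} a chamber if it contains a facet of it. The distance from a chamber to a wall is the distance to the nearest chamber bounded by that wall. Two distinct walls {\em cross\/} if they meet in $T$.

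For $I\subset S$, the {\em $I$-residue\/} $R$ of $C$ is the set of chambers reached from $C$ using colours in $I$. It is {\em proper\/} if $I\neq S$. The {\em walls of $R$\/} are those which separate two of its chambers, or equivalently, which contain $u_t^C$ for all $t\notin I$. Modulo the span of these vertices they form a gsa with chamber set $R$, whose cone is the image of $T$. Every chamber $D$ has a {\em projection\/} to $R$, the chamber of $R$ which no wall of $R$ separates from $D$. The chambers containing a given point of a chamber form a residue, which is finite if and only if the point is in $T$.

The roots of a residue form a cocompact root system, and $G$ has finitely many orbits on residues. Let $M$ be the greatest diameter of a finite residue. We note:
\begin{equation}\label{along}
\parbox{.82\textwidth}{Two chambers bounded by a wall $H$ are joined by a geodesic which stays within distance $M$ of $H$.}
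\end{equation}
Indeed, join their facets by a segment in $H\cap T$ and perturb it slightly. Every chamber met by the perturbed segment contains a point of $H\cap T$.

\begin{lemm}\label{cartan}
{\upshape(a).} There are numbers $c_{st}^C\in\{0\}\cup[1,\infty)$ such that, for $t\neq s$,
\[ \alpha_t^{Cs}=\alpha_t^C+c_{st}^C\,\alpha_s^C,\qquad u_t^{Cs}=u_t^C,\qquad u_s^{Cs}=-u_s^C+\sum_{v\neq s}c_{sv}^C\,u_v^C. \]

{\upshape(b).} If $c_{st}^C=0$ then $c_{ts}^C=0$, $Cst=Cts$, and $c_{tv}^{Cs}=c_{tv}^C$ for all $v\neq t$.
\end{lemm}

\begin{proof}
(a). We have $\alpha_t^{Cs}=a\alpha_t^C+c\alpha_s^C$ with $a>0$, hence $c\geq0$. Applying (\ref{gap}) at $C$ and at $Cs$ gives $a\geq1$ and $a^{-1}\geq1$. The other formulas are dual to this one.

(b). In the plane of the $\{s,t\}$-residue, $C$ and $Cs$ fill a half-plane. So this residue has just two walls, which gives the first two claims. Now $u_t^{Cst}=u_t^{Cts}=u_t^{Ct}$. Expand both sides by (a) and compare coefficients.
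\end{proof}

If $c_{st}^C=0$ we say that $s,t$ {\em commute\/} at $C$. The non-commuting pairs are the edges of a graph on $S$, the {\em diagram\/} at $C$. Suppose that $I=I_1\sqcup I_2$ and that $I_1$ commutes with $I_2$ at $C$. By lemma~\ref{cartan}(b) the same holds throughout the $I$-residue of $C$. This residue is then the product of the $I_1$- and $I_2$-residues of $C$, and walls of different factors cross. A residue is {\em irreducible\/} if its diagram is connected at one, hence each, of its chambers.

Consider a geodesic from $E$ to $E'$ which avoids the colour $t$ and crosses $\gamma_1,\ldots,\gamma_p\in N(E,E')$. By lemma~\ref{cartan},
\begin{equation}\label{sum}
\alpha_t^{E'}=\alpha_t^E+\sum_ic_i\gamma_i,\qquad c_i\in\{0\}\cup[1,\infty).
\end{equation}
Here $c_i=0$ means that the $i$th colour used commutes with $t$. Such a step does not change the set of colours commuting with $t$.

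Lemma~\ref{cartan}(a) also shows that the bases $(u_s^C)$ all have the same volume. So $|\det g|=1$ for $g\in G$. The stabilisers of chambers in $G$ are finite, so $G$ is finitely generated.

\begin{lemm}\label{proper}
If the numbers $|\alpha_s^C(\rho_D)|$ are bounded then so is $d(C,D)$.
\end{lemm}

\begin{proof}
By cocompactness we may fix $C$. A root does not change sign on $D$, so the vertices of $D$ are bounded. Infinitely many such $D$ would have a subsequence whose vertices converge, and the limit is a basis because the volume is constant. Then two of the chambers would overlap.
\end{proof}

Reduction modulo a prime is a familiar way to separate the walls of a Coxeter group; compare \cite{dj}. It works here too.

\begin{lemm}\label{families}
The walls can be divided into finitely many {\em families}, permuted by $G$, such that no two walls in a family cross.
\end{lemm}

\begin{proof}
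Crossing walls are walls of a finite residue, so there are finitely many orbits of crossing pairs of roots. Fix coordinates, and choose a nonzero $2\times2$ minor for one pair in each orbit. There is a finitely generated ring $A\subset\rr$ over which $G$ and $\Phi$ are defined and in which these minors are units. Let $F$ be the quotient of $A$ by a maximal ideal, a finite field. Crossing roots remain independent over $F$. Put two walls in the same family if their roots agree over $F$ up to sign.
\end{proof}

Let $\chi$ be the number of families. Let $G_0\subset G$ be the finite index subgroup preserving each colour and each family. It acts freely on chambers.

A {\em chain\/} is a sequence $\theta_1,\ldots,\theta_m$ of pairwise non-crossing roots in some $N(C,D)$, in the order in which one meets them going from $C$ to $D$. A chamber is {\em before\/} $\theta_i$ if $\theta_i$ is positive on it, and {\em beyond\/} $\theta_i$ otherwise. Any $q$ roots in $N(C,D)$ contain a chain of length at least $q/\chi$.

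We turn to the order $\leq_C$. The following argument is the usual one for simplicial arrangements; compare \cite{bez}. Consider a finite residue of rank $2$. Its roots which are positive on $C$ are two simple roots $\alpha_1,\alpha_2$ of the projection of $C$, and some roots
\begin{equation}\label{parents}
\alpha=a_1\alpha_1+a_2\alpha_2,\qquad a_1,a_2\geq1.
\end{equation}
We call $\{\alpha_1,\alpha_2\}$ a {\em pair of parents\/} of $\alpha$ (with respect to $C$).

\begin{lemm}\label{least}
Let $\Sigma$ be a set of roots positive on $C$ which meets every pair of parents of each of its elements. Then $Y=\{F\mid\Sigma\subset N(C,F)\}$ is empty or has a least element for $\leq_C$.
\end{lemm}

\begin{proof}
The set $Y$ is convex, hence connected. Suppose $F,Fs,Ft\in Y$, where $s\neq t$ and $Fs,Ft\leq_CF$. All walls of the $\{s,t\}$-residue of $F$ separate $C$ from $F$, so this residue is finite. Its two walls bounding $F$ are not in $\Sigma$ and are the parents of the others. So none of its walls is in $\Sigma$, and it lies in $Y$. Thus $Fs$ and $Ft$ descend inside $Y$ to a common chamber. Newman's diamond lemma finishes the proof.
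\end{proof}

\begin{coro}\label{join}
{\upshape(a).} Chambers with a common upper bound for $\leq_C$ have a least one, their {\em join}, written $\vee_C$.

{\upshape(b).} Let $E=D\vee_CD'$ and $z\in\overline T$. If all roots in $N(C,D)\cup N(C,D')$ are $\leq0$ at $z$ then so are all roots in $N(C,E)$.

{\upshape(c).} If $\alpha_s^C\notin N(C,D)$ and $E=D\vee_CCs$ exists, then $\alpha_s^C$ bounds $E$.
\end{coro}

\begin{proof}
(a). A union of sets $N(C,D)$ satisfies the hypothesis of lemma~\ref{least}.

(b). For $\varepsilon>0$, a chamber containing $z+\varepsilon\rho_E$ is an upper bound of $D$ and $D'$, hence of $E$. Let $\varepsilon\to0$.

(c). The last chamber but one on a geodesic from $D$ to $E$ is above $D$, so it is not above $Cs$.
\end{proof}

\section{Pointed and affine arrangements}\label{cones}

We call a gsa {\em pointed\/} if $\overline T$ contains no line. We call it {\em affine\/} if $T$ is a half-space $\{\delta>0\}$ containing all vertices, and a finite index subgroup of $G$ consists of the translations $x\mapsto x+\delta(x)\lambda$ with $\lambda$ in a lattice $\Lambda$ of $\ker\delta$. The proper residues of an affine gsa are finite.

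A pointed cone $T$ with dual cone $T^*$ has the characteristic function \cite{vin1}
\[ \varphi(x)=\int_{T^*}e^{-\xi(x)}\,d\xi\qquad(x\in T). \]
It is positive, continuous, homogeneous of degree $-\dim V$, and invariant under automorphisms of $T$ of determinant $\pm1$. It tends to infinity at $\partial T$, and $\varphi(x+y)\leq\varphi(x)$ for $y\in\overline T$.

\begin{lemm}\label{vertex}
Suppose the gsa is pointed. For every $\ell$ there is $\Delta(\ell)$ with the following property. If $d(C,D)>\Delta(\ell)$, then some chamber between $C$ and $D$ has a vertex which lies on every wall within distance $\ell$ of both $C$ and $D$.
\end{lemm}

\begin{proof}
We may fix $C$. Put $x=\rho_C+\rho_D$. If $d(C,D)\to\infty$ then $\rho_D\to\infty$ by lemma~\ref{proper}. Along any subsequence for which the direction of $\rho_D$ converges, $\xi(\rho_D)\to\infty$ for all $\xi$ in the interior of $T^*$. Hence $\varphi(x)\to0$ by dominated convergence.

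A chamber $E$ containing $x$ is between $C$ and $D$. Write $x$ in terms of its vertices, and let $z$ be a vertex with the greatest coefficient $\mu$. Then $\varphi(x)\geq\varphi(\mu\rho_E)=\mu^{-\dim V}\varphi(\rho_E)$. As $\varphi(\rho_E)$ takes finitely many values, $\mu\to\infty$. If $\alpha$ is within $\ell$ of $C$ and $D$, then $|\alpha(x)|$ is bounded in terms of $\ell$. But $|\alpha(x)|\geq\mu|\alpha(z)|$. So $|\alpha(z)|<1$ once $d(C,D)$ is large, and then $\alpha(z)=0$ by (\ref{gap}).
\end{proof}

For reflection groups the next result goes back to Vinberg \cite{vin2}.

\begin{prop}\label{dich}
An infinite irreducible gsa with a cocompact root system is pointed or affine.
\end{prop}

\begin{proof}
Assume that $L=\overline T\cap-\overline T$ is nonzero. Note that $T+L=T\neq V$.

{\em Step 1: proper residues are finite.} Let $R$ be an infinite irreducible $I$-residue with $I\neq S$. Choose $t\notin I$ not commuting with all of $I$, and put $\Psi=\{\alpha_t^E\mid E\in R\}$.

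The span of $\Psi$ contains the roots of $R$. To see this, we show by induction on $k$ that it contains $\alpha_{s_k}^E$ whenever $E\in R$ and $t=s_0,s_1,\ldots,s_k$ is an induced path in the diagram at $E$ with $s_1,\ldots,s_k\in I$. As $s_k$ commutes with $s_0,\ldots,s_{k-2}$, the path $s_0,\ldots,s_{k-1}$ is also an induced path at $Es_k$. The roots of colour $s_{k-1}$ at $E$ and at $Es_k$ differ by a nonzero multiple of $\alpha_{s_k}^E$, as required. It follows that $\Psi$ is infinite, because the stabiliser of $R$ in $G_0$ permutes $\Psi$ and acts on the roots of $R$ through an infinite group.

All but finitely many elements of $\Psi$ vanish on $L$. Indeed, let $\alpha,\alpha'\in\Psi$ be distinct and in one family. Their negative sides in $T$ are disjoint, because both are positive on $R$ and bound chambers of $R$. If $\lambda\in L$ and $\alpha(\lambda)<0$, it follows that $\alpha'(\lambda)>0$. So if a family contains three elements of $\Psi$, they all vanish on $L$.

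We claim that all of $\Psi$ vanishes on $L$ in each of two cases. The first is that the roots of $R$ vanish on $L$. Then the elements of $\Psi$ agree on $L$ by (\ref{sum}), and the claim follows. The second is that all proper subresidues of $R$ are finite. By (\ref{sum}), the chambers $E\in R$ with a given $\alpha_t^E$ lie in a proper subresidue. So the stabiliser of $R$ has only infinite orbits on $\Psi$, and the claim follows again.

In either case the roots of the $(I\cup\{t\})$-residue vanish on $L$. If there were an infinite proper residue, we could start with a minimal one and add colours one at a time. Then all roots would vanish on $L$, which is absurd. This proves step 1. Hence all nonzero points of chambers are in $T$.

{\em Step 2.} Roots with independent restrictions to $L$ cross. So the restrictions lie on finitely many lines, which span $L^*$. Therefore $L$ has a basis of common eigenvectors, with positive eigenvalues, of a finite index subgroup $G_1\subset G_0$. Let $\lambda$ be one of them.

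Since $\lambda\notin T$, a generic ray in the direction $\lambda$ meets infinitely many walls. So some family has infinitely many walls not containing $\lambda$. These walls cut every line $x+\rr\lambda$ ($x\in T$) in a closed discrete set, in an order independent of $x$. The group $G_1$ preserves this order and has finitely many orbits on them. So they have equations $\beta_k$ ($k\in\zz$) with $\beta_k(\lambda)=1$ and $\delta_k:=\beta_{k+1}-\beta_k>0$ on $T$. An element $g\in G_1$ with $g\lambda=\mu\lambda$ satisfies $\beta_k\circ g^{-1}=\mu^{-1}\beta_{k+e}$ for some integer $e$ and all $k$.

The function $\delta_k/\delta_0$ on $T$ is invariant under scaling, under translation along $\lambda$, and under the stabiliser in $G_1$ of the wall $\beta_0$. This stabiliser has finitely many orbits on the facets in that wall. So the function attains a maximum on the open set $T$, and is therefore constant. Thus $\beta_k=\beta_0+b_k\delta$, where $\delta=\delta_0$ and $b_k\to\pm\infty$ as $k\to\pm\infty$.

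The map $b_k\mapsto b_{k+e}$ induced by $g$ is affine. It is the identity or has no fixed point in $\rr$, so it is a translation. Hence $\delta\circ g^{-1}=\mu^{-1}\delta$ and
\[ \beta_0\circ g^{-j}=\mu^{-j}(\beta_0+jb_e\delta)\qquad(j\in\zz). \]
By (\ref{gap}), roots do not accumulate at $0$. So $\mu=1$.

It follows that $G_1$ fixes $\delta$ and fixes $L$ pointwise, so it preserves volume on $V/L$. Let $\varphi$ be the characteristic function of $T/L$. Then $\varphi\,\delta^{\dim V/L}$ is invariant under $G_1$ and scaling, hence bounded on $T$ by step 1. So $\delta$ vanishes on $\partial T$. Thus $T=\{\delta>0\}$ and $L=\ker\delta$, and $G_1$ is a discrete cocompact group of translations.
\end{proof}

\section{Chains in a residue}\label{chains}

\begin{defi}
Let $R$ be an $I$-residue. Let $I^\perp$ be the set of colours outside $I$ which commute with all of $I$ at the chambers of $R$. The $(I\cup I^\perp)$-residue containing $R$ is written $\hat R$; it is a product $R\times R^\perp$. A {\em far side\/} of $R$ is a set $\{x\in T\mid\eta(x)\leq0\}$, where $\eta$ is a root positive on all chambers of $\hat R$. So every wall other than those of $\hat R$ lies, within $T$, in a far side.

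A set of walls of $R$ is {\em $r$-spread\/} in $R$ if no proper subresidue of $R$ has more than $r$ of them as walls.
\end{defi}

The following is an analogue of the bounded geodesic image theorem of Masur and Minsky \cite{mm}.

\begin{prop}\label{far}
For every $r$ there is $b(r)$ such that, if $R$ is an irreducible residue, then no far side of $R$ meets all walls of a chain of length $b(r)$ which is $r$-spread in $R$.
\end{prop}

\begin{coro}\label{grid}
There is a constant $b$ with the following properties.

{\upshape(a).} For every chain of length $b$ there is an infinite irreducible residue $R$ such that no far side of $R$ meets all walls of the chain, and those walls of the chain which are walls of $R$ do not all belong to one proper subresidue of $R$.

{\upshape(b).} Suppose the gsa is irreducible and the chain consists of walls of a proper residue. Then the walls which cross the whole chain are all walls of one proper residue.
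\end{coro}

\begin{proof}[Proof of the corollary]
Put $b_0=1$. Let $b_j>b_{j-1}$ be a constant as in the proposition for residues of rank $j$ and $r=b_{j-1}$. Take $b=b_{\#S}$. Let $j$ be least such that some residue $R$ of rank $j$ has at least $b_j$ walls in the chain. These walls are $b_{j-1}$-spread in $R$. They do not cross, so $R$ is infinite and irreducible. This proves (a). In (b) the constant $b_{\#S-1}$ suffices, and $R$ is proper. Then $\hat R$ is proper by irreducibility, and every wall crossing the chain is a wall of $\hat R$.
\end{proof}

\begin{proof}[Proof of the proposition]
We use induction on the rank of $R$, for all gsa's at once. The above proof of corollary~\ref{grid}(b) only used proper residues. So we may apply corollary~\ref{grid}(b) to the gsa of $R$; let $b'$ be its constant. Let $R$ have colour set $I$, and put $J=I\cup I^\perp$.

Suppose that $\theta_1,\ldots,\theta_m$ is a long chain, $r$-spread in $R$, and that $x\in\theta_1$ and $x'\in\theta_m$ lie in the far side $\{\eta\leq0\}$. Then $R$ is infinite. Choose $E\in\hat R$ with $\alpha_s^E(x)\geq0$ for all $s\in J$. As $x\notin\theta_2$, we can scale $x$ so that
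\[ \max_{s\in I}\alpha_s^E(x)=1. \]
Choose $E'$ and scale $x'$ likewise. Put $y=x+x'$ and choose $F\in\hat R$ with $\alpha_s^F(y)\geq0$ for all $s\in J$. We shall prove that if $m$ is large then
\begin{equation}\label{inside}
\alpha_t^F(y)>0\qquad\text{for all }t\notin J.
\end{equation}
The root $\eta$ is nonnegative on $F$ and positive at some $u_t^F$ with $t\notin J$. So (\ref{inside}) gives $\eta(y)>0$, a contradiction.

Fix $t\notin J$. The $(I\cup\{t\})$-residue of $E$ is irreducible and has an infinite proper residue. By proposition~\ref{dich} it is pointed. Hence some form $\alpha_t^E+\sum_{s\in I}k_s\alpha_s^E$ with $k_s>0$ is positive on $T$. By cocompactness we can take $\sum k_s$ at most a constant $K$. So $\alpha_t^E(x)\geq-K$, and likewise $\alpha_t^{E'}(x')\geq-K$. Apply (\ref{sum}) to geodesics from $E$ and from $E'$ to $F$. All roots in $N(E,F)$ are nonnegative at $x$, and all roots in $N(E',F)$ at $x'$. Therefore
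\begin{equation}\label{gain}
\alpha_t^F(y)\geq-2K+\sum_ic_i\gamma_i(x),
\end{equation}
where $\gamma_i$ runs through $N(E,F)$ and all terms of the sum are nonnegative.

The walls $\theta_2,\ldots,\theta_{m-1}$ separate $E$ from $E'$. By symmetry we may assume that at least half of them separate $E$ from $F$. Choose the geodesic from $E$ to $F$ so that it uses colours in $I$ first, and consider only this first part. Replacing $R$ by a parallel factor of $\hat R$, we may assume it lies in $R$. A run of consecutive steps with $c_i=0$ stays in a proper subresidue of $R$, so it crosses at most $r$ walls of the chain. Call a step {\em useful\/} if $c_i\geq1$ and $2r+1$ walls of the chain have been crossed before it. The number of useful steps tends to infinity with $m$.

Let $u=u_s^E$, where $s\in I$ and $\alpha_s^E(x)=1$. Then $\gamma_i(x)\geq\gamma_i(u)$. By (\ref{gap}), a useful step contributes at least $1$ to (\ref{gain}) unless its wall contains $u$. So it remains to bound the number of useful steps whose walls contain $u$.

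The walls of $R$ containing $u$ are those of a proper subresidue. So among the first $2r+1$ walls of the chain that are crossed there are $r+1$ which miss $u$. Each of these strictly separates $u$ from the facet crossed at any useful step. So it crosses every useful $\gamma_i$ containing $u$. If there were $\chi b'$ such $\gamma_i$, they would contain a chain of length $b'$. By corollary~\ref{grid}(b), our $r+1$ walls would then belong to one proper subresidue of $R$. This is a contradiction, and (\ref{inside}) follows.
\end{proof}

\section{Garside shadows}\label{shadows}

\subsection{Pursuits}

The following is a geometric form of subword reversing in Garside theory.

\begin{defi}
A {\em pursuit\/} is a sequence of pairs of chambers $(C_\tau,D_\tau)$, $0\leq\tau\leq\omega$, such that $C_{\tau+1}$ is a neighbour of $C_\tau$ and
\[ D_{\tau+1}=D_\tau\vee_{C_\tau}C_{\tau+1}. \]
In particular, these joins are required to exist. We call $Q_\tau=N(C_\tau,D_\tau)$ the {\em queue\/} at time $\tau$.
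\end{defi}

We speak of two moving chambers $C$ and $D$. Let $N(C_\tau,C_{\tau+1})=\{\alpha\}$. If $\alpha\in Q_\tau$, then $D$ does not move and $\alpha$ leaves the queue. Otherwise we call the step a {\em push\/} and $\alpha$ the {\em pushing wall}. Then $D$ also crosses $\alpha$, and the other walls crossed by $D$ are added to the queue. With corollary~\ref{join}(c) this gives two rules.
\begin{gather}
\parbox{.82\textwidth}{A root enters the queue only when $D$ crosses it, and leaves only when $C$ crosses it. Nothing leaves during a push.}\label{rule1}\\[1ex]
\parbox{.82\textwidth}{The pushing wall bounds both $C_{\tau+1}$ and $D_{\tau+1}$.}\label{rule2}
\end{gather}

\begin{theo}\label{bounded}
For every $k$ there is $B$ such that every pursuit with $\#Q_0\leq k$ satisfies $\#Q_\tau\leq B$ for all $\tau$.
\end{theo}

We prove this by induction on the rank, in three lemmas. In them we assume the theorem in smaller rank, and all pursuits satisfy $\#Q_0\leq k$. For finite gsa's there is nothing to prove, and lemma~\ref{residues} covers the reducible ones. By proposition~\ref{dich}, lemmas \ref{affine} and \ref{pointed} cover the rest.

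\begin{lemm}\label{residues}
There is $r$ such that no queue contains more than $r$ walls of a proper residue.
\end{lemm}

\begin{proof}
We bound the number $q_\tau$ of walls of a proper residue $R$ in $Q_\tau$ by induction on the rank of $R$. We may assume that $R$ is irreducible. By induction the walls of $R$ in a queue are $r'$-spread in $R$, for a constant $r'$. By proposition~\ref{far} there is a constant $c>k$ such that a far side of $R$ meets fewer than $c$ of them.

Suppose $q_\omega\geq c$, and let $\tau_0$ be the last time with $q_{\tau_0}<c$. A segment from $C_\tau$ to $D_\tau$ meets every wall in $Q_\tau$. Therefore:
\begin{equation}\label{nofar}
\text{If $\tau>\tau_0$ then no far side of $R$ meets both $C_\tau$ and $D_\tau$.}
\end{equation}
By (\ref{rule2}), all pushing walls from time $\tau_0$ on are walls of $\hat R$. Let $\tau_1\geq\tau_0$ be the first time at which some wall in the queue separates $D$ from $\hat R$. If there is none, put $\tau_1=\omega$.

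We claim that from time $\tau_0$ to time $\tau_1$ the projections of $C$ and $D$ to $\hat R$ form a pursuit, apart from repetitions. Only a push $(C,D)\to(C',D')$ needs attention. Denote projections by hats. The chambers $\hat C,\hat C'$ are neighbours, and $\hat D'$ is an upper bound of $\hat D,\hat C'$ for $\leq_{\hat C}$. So $F=\hat D\vee_{\hat C}\hat C'$ exists and $F\leq_{\hat C}\hat D'$. Every root in $N(C,D)$ is negative on $F$: for walls of $\hat R$ this is clear, and the others do not separate $D$ from $\hat R$. So $F$ is an upper bound of $D,C'$ for $\leq_C$. Hence $D'\leq_CF$ and $\hat D'=F$, proving the claim. Joins in $\hat R=R\times R^\perp$ are taken in each factor, so the same holds for the projections to $R$. By theorem~\ref{bounded} for $R$, the number $q_{\tau_1}$ is bounded.

If $\tau_1<\omega$, let $\eta\in Q_{\tau_1}$ separate $D_{\tau_1}$ from $\hat R$. By (\ref{nofar}), $C$ cannot cross $\eta$ while $D$ is on its far side. So $\eta$ stays in the queue and $D$ stays in this far side. Every wall entering the queue after time $\tau_1$ is crossed by $D$, so it meets the far side. Hence $q_\omega\leq q_{\tau_1}+c$.
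\end{proof}

\begin{lemm}\label{affine}
Theorem~\ref{bounded} holds if the gsa is affine.
\end{lemm}

\begin{proof}
We use a weighted version of the low elements of \cite{dh}. The roots have finitely many restrictions to $\ker\delta$. For a root $\alpha$ we have $\alpha(\Lambda)=e_\alpha\zz$ with $e_\alpha>0$, and $\alpha+e_\alpha\zz\delta\subset\Phi$. We need positive multiples $p_\alpha$ of $e_\alpha$, depending only on the restriction of $\pm\alpha$, such that
\begin{equation}\label{weights}
p_\alpha\leq a_ip_{\alpha_i}\qquad(i=1,2)\quad\text{in every relation (\ref{parents}).}
\end{equation}
The forms $\alpha/e_\alpha$ are integral on $\Lambda$, and $\alpha_1,\alpha_2$ are independent on $\Lambda$. So $a_ie_{\alpha_i}/e_\alpha$ is rational. Thus (\ref{weights}) is a finite homogeneous system of rational inequalities in the unknowns $p_\alpha/e_\alpha$. It has the positive real solution given by $p_\alpha=1$, hence a positive integral one.

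The strip $Z_\alpha=\{|\alpha|\leq p_\alpha\delta\}$ lies between two walls. After multiplying all $p_\alpha$ by a large integer, it contains every chamber within distance $k$ of $\alpha$. Call a pair $(C,D)$ {\em low\/} if $C\subset Z_\alpha$ for every $\alpha\in N(C,D)$ which bounds $D$. The initial pair is low.

Let $(C,D)$ be low and let $(C',D')$ be the next pair. By (\ref{weights}), lemma~\ref{least} applies to
\[ \Sigma=\{\alpha\in N(C,D)\mid C\subset Z_\alpha\}. \]
As $(C,D)$ is low, the least chamber beyond all of $\Sigma$ is $D$. Let $\beta\in N(C',D')$ bound $D'$. If $\beta\notin\Sigma$, the neighbour of $D'$ across $\beta$ would be a smaller upper bound of $D$ and $C'$. So $\beta\in\Sigma$. Then $Z_\beta$ contains $C$ and $D'$, hence also $C'$, which is between them. So all pairs in the pursuit are low.

For a low pair we have $\alpha_s^D(\rho_C)\geq-(\max p_\alpha)\,\delta(\rho_C)$ for all $s$. Also $\sum_s\delta(u_s^D)\,\alpha_s^D(\rho_C)=\delta(\rho_C)$, and $\delta$ takes finitely many values on vertices, all positive. So the numbers $\alpha_s^D(\rho_C)$ are bounded. Apply lemma~\ref{proper}.
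\end{proof}

\begin{lemm}\label{pointed}
Theorem~\ref{bounded} holds if the gsa is pointed.
\end{lemm}

\begin{proof}
We shall find a vertex which lies on all late pushing walls, and which $D$ therefore cannot pass. Let $r\geq1$ be as in lemma~\ref{residues}. No vertex lies on $r+1$ walls of a queue.

Truncate the pursuit so that $q=\#Q_\omega$ is the greatest size of a queue, and suppose that $q$ is large. Choose a chain $\theta_1,\ldots,\theta_m$ in $Q_\omega$ with $m\geq q/\chi$. Put $h=\lceil m/2\rceil$. For $i\leq m-r$, let $X_i(\ell)$ be the set of chambers within distance $\ell$ of each of $\theta_i,\ldots,\theta_{i+r}$; for greater $i$ let it be empty. By lemma~\ref{vertex} its diameter is at most $\Delta(\ell)$.

{\em Step 1: short geodesics.} Consider a geodesic of length at most $20q$ which crosses $\theta_a,\ldots,\theta_{a'}$ in this order. Call $i\in[a,a']$ {\em $\ell$-good\/} for it if its first chamber beyond $\theta_i$ lies in $X_i(\ell)$. The distances along the geodesic from the crossing of $\theta_i$ to that of $\theta_{i+r}$ add up to at most $20rq$. So at most $r+20r\chi m/\ell$ indices fail to be $\ell$-good. Thus for each $\varepsilon>0$ there is a constant $\ell(\varepsilon)$ such that, for $m$ large, at most $\varepsilon m$ indices fail to be $\ell(\varepsilon)$-good. Put $\ell_0=\ell(1/8)$.

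{\em Step 2: entry times.} Suppose that $\theta_a$ is in the queue from some time on. From that time $D$ stays beyond $\theta_a$ and crosses none of $\theta_1,\ldots,\theta_a$. By (\ref{rule1}), these are all in the queue from that time on. We may assume $h>k$. Then for $a\geq h$ there is a last time $\sigma_a$ at which $\theta_a$ is not in the queue, and $\sigma_a\geq\sigma_h$. If $\tau>\sigma_a$ then $C_\tau$ is before $\theta_1$ and $D_\tau$ is beyond $\theta_a$.

For $\tau>\sigma_h$, geodesics from $C_\tau$ to $D_\tau$ and from $C_\omega$ to $D_\omega$ have a common $\ell_0$-good index. So $C_\tau$ and $D_\tau$ are within $2q+\Delta(\ell_0)\leq3q$ of $C_\omega$.

{\em Step 3: walls along the chain.} Say that a wall {\em reaches\/} $a$ if it bounds a chamber before $\theta_1$ and a chamber beyond $\theta_a$, both within $10q$ of $C_\omega$. By (\ref{along}), a geodesic of length at most $20q$ then crosses $\theta_1,\ldots,\theta_a$ while staying within $M$ of the wall. So a wall which reaches $h$ is within $M$ of $X_i(\ell_0)$ for at least half of the indices $i\leq h$. For each $i$, only boundedly many walls are within $M$ of $X_i(\ell_0)$. By double counting, the number of walls which reach $h$ is at most a constant $w$.

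The set of walls which reach $a$ decreases as $a$ increases. So it is constant on an interval $[a,a']\subset[h,m]$ with at least $m/(2w+2)$ elements. Call this set $W$, and put $\sigma=\sigma_a$. By (\ref{rule2}) and step 2, all pushing walls from time $\sigma$ on belong to $W$.

{\em Step 4: a common vertex.} The step from time $\sigma$ is a push in which $D$ crosses $\theta_a$. So $D_\sigma$ is before $\theta_a$, and it is within $3q+(q+1)\leq5q$ of $C_\omega$. Choose a geodesic from $D_\sigma$ to $D_\omega$, and let $F_i$ be its first chamber beyond $\theta_i$. For each wall in $W$ choose a geodesic as in step 3 which crosses $\theta_1,\ldots,\theta_{a'}$.

Put $\ell_1=\ell\big(1/(4(w+1)^2)\big)$. At least $m/(4w+4)$ indices in $[a,a']$ are $\ell_1$-good for all these geodesics. For such an index $i$, the chamber $F_i$ is within $\ell_2=\Delta(\ell_1)+M$ of every wall in $W$. As $m$ is large, there are two such indices with $i+\Delta(\ell_2)<j<m-r$. By lemma~\ref{vertex}, some chamber $E$ between $F_i$ and $F_j$ has a vertex $z$ which lies on all walls in $W$.

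{\em Step 5: the contradiction.} We claim that $\gamma(z)\leq0$ for all $\gamma\in Q_\sigma$. Suppose $\gamma(z)>0$. Then $\gamma$ is positive on $E$ and negative on $D_\sigma$, so it is positive on $D_\omega$. Thus $\gamma\in Q_{\sigma+1}\smallsetminus Q_\omega$, and by (\ref{rule1}) it bounds some $C_\tau$ with $\tau>\sigma$. It also separates $D_{\sigma+1}$ from $E$. These two chambers are beyond $\theta_a$, and within $3q$ and $6q$ of $C_\omega$ respectively. So $\gamma$ bounds a chamber beyond $\theta_a$ within $9q$ of $C_\omega$. Hence $\gamma\in W$ and $\gamma(z)=0$. This proves the claim.

All pushing walls from time $\sigma$ on contain $z$. By corollary~\ref{join}(b) and induction on time, all roots in $Q_\omega$ are $\leq0$ at $z$. But $E$ is before $\theta_{j+1},\ldots,\theta_{j+r+1}$. So these $r+1$ walls all contain $z$, a contradiction.
\end{proof}

This finishes the proof of theorem~\ref{bounded}. For Coxeter groups the next statement is the existence of a finite Garside shadow \cite{ddh}, \cite{dh}.

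\begin{theo}\label{shadow}
There are finite sets of chambers $\mathcal S(C)$, depending $G$-equivariantly on the chamber $C$, such that:
\begin{itemize}
\item[\upshape(a)] $\mathcal S(C)$ contains $C$ and its neighbours;
\item[\upshape(b)] $\mathcal S(C)$ is closed under those joins $\vee_C$ which exist;
\item[\upshape(c)] if $D\in\mathcal S(C)$ and $C'$ is between $C$ and $D$, then $D\in\mathcal S(C')$.
\end{itemize}
\end{theo}

\begin{proof}
Let $\mathcal P(C)$ be the set of $D$ such that $(C,D)$ occurs in a pursuit with $\#Q_0\leq1$. It is finite by theorem~\ref{bounded}. Let $\mathcal S(C)$ be the set of joins of subsets of $\mathcal P(C)$. Only (c) needs proof, and we may assume that $C'$ is a neighbour of $C$. Let $D$ be the join of $D_1,\ldots,D_p\in\mathcal P(C)$. The chambers $D_i\vee_CC'$ exist, lie in $\mathcal P(C')$, and have join $D$ for $\leq_C$. The orders $\leq_C$ and $\leq_{C'}$ agree on the side of $C'$ of the wall between $C$ and $C'$. So $D$ is also their join for $\leq_{C'}$.
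\end{proof}

\subsection{Main result}

For Coxeter groups, Hohlweg, Nadeau and Williams \cite{hnw} turned a Garside shadow into an automaton for geodesics. Dos Santos \cite{dos}, following \cite{op}, turned it into a biautomatic structure. We adapt these arguments, replacing reflections by joins.

Let $\kappa$ be the maximum of $d(C,D)$ for $D\in\mathcal S(C)$. The {\em head\/} $\hd(C,D)$ is the greatest element of $\mathcal S(C)$ between $C$ and $D$. The {\em normal sequence\/} from $C$ to $D$ is given by $C_0=C$ and $C_{i+1}=\hd(C_i,D)$. It reaches $D$ in finitely many steps and then stays there. If $E\in\mathcal S(C)$ is between $C$ and $D$, then
\begin{equation}\label{head}
\hd(C,D)=\hd(C,\hd(E,D)).
\end{equation}
Indeed, $E\leq_C\hd(C,D)$, so $\hd(C,D)\in\mathcal S(E)$. Hence $\hd(C,D)\leq_C\hd(E,D)\leq_CD$.

\begin{lemm}\label{fellow}
If either end of a normal sequence is replaced by a neighbour, then each term moves by at most $2\kappa^2+1$.
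\end{lemm}

\begin{proof}
Fix $D$ and put $f=\hd(\cdot,D)$. Let $C'$ be a neighbour of $C$ between $C$ and $D$. Then $f(C)\vee_CC'$ lies in $\mathcal S(C')$ and is between $C'$ and $D$. So $f(C')\leq_Df(C)$. It follows that $f$ preserves $\leq_D$. From $f(C)\leq_DC'\leq_DC$ we see that $f^i(C')$ is between $f^{i+1}(C)$ and $f^i(C)$. So moving the start to a neighbour moves each term by at most $\kappa$.

Now let $D,D'$ be neighbours across a wall $H$. First consider neighbours $E,E'$ across $H$, with $E$ on the side of $D$. Put $F=\hd(E,D)$ and $F'=\hd(E',D')$. The chamber $F\vee_EE'$ exists, lies in $\mathcal S(E')$, and is between $E'$ and $D'$. So $N(E,F)\subset N(E',F')$. By symmetry these sets are equal, so $F,F'$ are again neighbours across $H$. Thus the normal sequences from $E$ to $D$ and from $E'$ to $D'$ stay at distance $1$.

Finally let $C$ be any chamber, on the side of $D$ say. The normal sequences from $C$ to $D$ and to $D'$ agree up to the last term $C_i$ before the second one crosses $H$. There are neighbours $E,E'$ across $H$ within $\kappa$ of $C_i$. Combine the previous two paragraphs.
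\end{proof}

A group is {\em biautomatic\/} if a regular language in some finite generating set maps onto it with finite fibres, and any two paths in the Cayley graph which are labelled by words of the language, and whose starts and ends are at distance at most $1$, stay uniformly close at equal times \cite[section~2.5]{eps}.

\begin{theo}\label{main}
Consider a gsa with a cocompact root system.

{\upshape(a).} The words in $S$ which label geodesics from a given chamber form a regular language.

{\upshape(b).} For every chamber $C$, the series $\sum_Dx^{d(C,D)}$ is a rational function.

{\upshape(c).} Every finite index subgroup of $G$ is biautomatic.
\end{theo}

\begin{proof}
(a). A geodesic from $C$ to $D$ can be prolonged to $Ds$ if and only if $Ds$ is not between $D$ and $\hd(D,C)$. In that case $\hd(Ds,C)=\hd(Ds,\hd(D,C))$ by (\ref{head}). So the $G_0$-orbits of the pairs $(D,\hd(D,C))$ are the states of a finite automaton for geodesics.

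(b). Consider a sequence $C_0,\ldots,C_m$ with $C_i\neq C_{i+1}\in\mathcal S(C_i)$. By (\ref{head}) and descending induction, it is normal if and only if its terms lie in order on a geodesic and $C_i=\hd(C_{i-1},C_{i+1})$ for $0<i<m$. By (a), this can be checked by a finite automaton which remembers the orbit of $(C_{i-1},C_i,\hd(C_i,C_0))$. Every chamber is the end of exactly one such sequence starting at $C$. Give a step of length $j$ the weight $x^j$.

(c). Let $\Gamma$ be the subgroup. Choose a finite set $\mathcal D$ of representatives for its orbits on chambers, and fix $C\in\mathcal D$. As generators take all $g\in\Gamma$ with $d(\mathcal D,g\mathcal D)\leq\kappa$. Accept the word $g_1\cdots g_m$ if the normal sequence from $C$ to $g_1\cdots g_mC$ has $m$ steps and its $i$th term lies in $g_1\cdots g_i\mathcal D$ for all $i$. Also accept the single letters which fix $C$. This language maps onto $\Gamma$ with finite fibres. A nondeterministic automaton recognises it by guessing the element of $\mathcal D$ at each step and performing the check in (b). The chamber graph is quasi-isometric to $\Gamma$, so lemma~\ref{fellow} gives the remaining condition.
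\end{proof}

\begin{coro}
The groups $K_n$, and the vertex groups of Weyl groupoids with finitely many objects and a root system, are biautomatic. In particular, their conjugacy problem is solvable. With respect to the generators $t(a,b)$, the growth series of $K_n$ is rational.\qed
\end{coro}

\section{Hyperbolicity and parallel walls}\label{hyp}

We use a theorem of Papasoglu \cite{pap}: a connected graph is Gromov hyperbolic if its geodesic bigons, whose ends may lie inside edges, are uniformly thin. Applying it to a wedge of graphs shows that the hyperbolicity constant depends only on the thinness constant.

\begin{lemm}\label{thin}
Let $Y$ be a convex set of chambers, $b\geq1$, and $f$ a function. Suppose that for every chain of length $b$ and every $\ell$, the union of the geodesics in $Y$ of length at most $\ell$ which cross the whole chain has diameter at most $f(\ell)$. Then $Y$ is hyperbolic, with a constant depending only on $b,f,\chi$.
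\end{lemm}

\begin{proof}
Let $\pi,\pi'$ be geodesics in $Y$ whose starts and ends are at distance at most $1$. Put $c=\max(1,f(7b\chi))$. Consider a subpath of $\pi$, of length $p$, whose ends are within $c$ of $\pi'$ but whose other chambers are not. It suffices to bound $p$.

The corresponding subpath of $\pi'$ has length at most $p+2c$, and at least $p-2c$ walls are crossed by both subpaths. Take a longest chain among these walls, cut it into blocks of length $b$, and discard the first and last blocks. If $p$ is large, at least $p/(3b\chi)$ blocks remain, while the two subpaths have total length at most $7p/3$. So both cross some block within $7b\chi$ steps. There they are within $c$ of each other, a contradiction.
\end{proof}

\begin{theo}\label{moussong}
For a cocompact root system the following are equivalent.
\begin{itemize}
\item[\upshape(a)] $G$ is hyperbolic.
\item[\upshape(b)] $G$ does not contain $\zz^2$.
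\item[\upshape(c)] No residue is affine of rank at least $3$, and no residue is a product of two infinite residues.
\end{itemize}
\end{theo}

\begin{proof}
It is well known that (a) implies (b). The stabiliser in $G_0$ of a residue embeds with finite index in the automorphism group of its root system. For the residues in (c) this group contains $\zz^2$; for products, recall that an infinite finitely generated linear group has an element of infinite order. So (b) implies (c).

Assume (c). We verify the hypothesis of lemma~\ref{thin} for the whole chamber graph, with $b$ as in corollary~\ref{grid}. Given a chain, let $R$ be as in corollary~\ref{grid}(a). Consider a geodesic of length at most $\ell$ which crosses the chain. No far side of $R$ contains both its ends, so it crosses every wall separating its start from $\hat R$. As $R^\perp$ is finite, the geodesic lies within $2\ell+M$ of $R$. Its projection to $R$ is within $\ell$ of all walls of $R$ in the chain, and these have no common vertex in the gsa of $R$. By proposition~\ref{dich}, either $R$ is pointed and lemma~\ref{vertex} applies, or $R$ has rank $2$ and its chamber graph is a line. In both cases these projections lie in a set whose diameter is bounded in terms of $\ell$.
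\end{proof}

\begin{theo}\label{parallel}
For a cocompact root system there is a constant $K$ with the following property. If a chamber $C$ is at distance more than $K$ from a wall $H$, then another wall separates $C$ from $H\cap T$.
\end{theo}

\begin{proof}
Let $D$ be a chamber nearest to $C$ among those bounded by $H$. Suppose that all walls in $N(D,C)$ cross $H$. We bound $d(C,D)$ by induction on the rank. The finite case is trivial, and the reducible case follows from the factor containing $H$. In the affine case, use the translates of $H$. So let the gsa be irreducible and pointed.

First we bound the number of walls of a proper residue $R$ in $N(D,C)$, by induction on the rank of $R$. We may assume that $R$ is irreducible. If the number is large, then by proposition~\ref{far} no far side of $R$ meets all these walls. So $H$ is a wall of $\hat R$, and no wall separates both $C$ and $D$ from $\hat R$. For the projections to $\hat R$ this gives $d(C,D)\geq d(C,\hat C)+d(\hat C,\hat D)$. Hence $\hat D$ is nearest to $\hat C$ among the chambers of $\hat R$ bounded by $H$. As $\hat R$ is proper, $d(\hat C,\hat D)$ is bounded, as required. So $N(D,C)$ is $r$-spread in the whole gsa, for a constant $r$.

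Let $\theta_1,\ldots,\theta_m$ be a long chain in $N(D,C)$. Choose a chamber $D'$ bounded by $H$ and beyond $\theta_m$. Let $\pi$ be a geodesic from $D$ to $C$, and $\pi'$ a geodesic from $D$ to $D'$ within $M$ of $H$. Put $j=m-r$, and let $C_1\in\pi$ and $D_1\in\pi'$ be the last chambers before $\theta_j$. A wall in $N(D,D_1)\smallsetminus N(D,C)$ separates $D$ from $D_1$ and $C$ from $D'$. So it crosses the $r+1$ walls $\theta_j,\ldots,\theta_m$. By corollary~\ref{grid}(b), a proper residue has fewer than $\chi b$ such walls. Therefore
\[ \Sigma=N(D,C_1)\cup N(D,D_1) \]
is $(r+\chi b)$-spread. By lemmas \ref{vertex} and \ref{thin}, the convex set $\{E\mid N(D,E)\subset\Sigma\}$ is hyperbolic with a uniform constant. It contains the triangle $D,C_1,D_1$.

Let $F$ be the first chamber of $\pi$ beyond $\theta_{\lfloor j/2\rfloor}$. By the choice of $D$, its distance to $H$ is $d(F,D)\geq\lfloor j/2\rfloor$. So its distance to $\pi'$ is at least $\lfloor j/2\rfloor-M$. A geodesic from $C_1$ to $D_1$ lies beyond $\theta_{j-1}$, so it is at distance at least $j/2-1$ from $F$. As the triangle is thin, $m$ is bounded, and so is $d(C,D)$.
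\end{proof}

\begin{exam}\label{example}
Let $X\subset\zz$. In the affine space $\{\delta=1\}\cong\rr^3$ consider the planes $x_i\pm x_j\in\zz$ ($i<j$) and $x_1\in X$. The first planes form the Coxeter arrangement of type $\tilde D_3=\tilde A_3$. The others halve some of its chambers into chambers of type $\tilde B_3$. So we have a gsa. It has the integral root system consisting of $\pm x_i\pm x_j+k\delta$ ($k\in\zz$) and $\pm2(x_1-k\delta)$ ($k\in X$).

(a). If $X=\{0\}$, every other wall crosses $x_1=0$. So theorem~\ref{parallel} is false without cocompactness, even if the numbers $c_{st}^C$ are bounded integers.

(b). If $X=3\zz$, the root system is cocompact. Let $C$ contain $(2.1,\,0.2,\,0.3)$. No wall separates $C$ from the wall $2x_1$, but $C$ is separated from both its parents $x_1\pm x_2$. This is precisely what bipodality, in the sense of \cite{kt} and \cite{ktp}, forbids.
\end{exam}

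\begin{ques}
Do these results hold for every discrete group of linear automorphisms of a gsa with finitely many orbits on chambers, without an invariant root system? Is $K_n$ a CAT(0) group?
\end{ques}

\end{document}
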